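\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\title[Eisenstein functions away from the unitarity axis]%
{A short proof of microlocal convergence\\
for Eisenstein functions\\ away from the unitarity axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Eisenstein functions $E_j(\lambda)$ of a surface with cusp
ends. Dyatlov proved that they converge microlocally to explicit measures
when $\Real\lambda\to\infty$ and $\Imag\lambda\to\nu>0$. We give a short
proof of this theorem in its full generality, using first order symbol
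calculus, one energy identity, and the triangle inequality. No propagator,
wavefront set, or stationary phase argument is involved. The same proof
applies to plane waves on any complete Riemannian manifold.
\end{abstract}

\maketitle

\section{Introduction}

On a compact manifold with ergodic geodesic flow, most eigenfunctions of the
Laplacian equidistribute in phase space, by the quantum ergodicity theorem of
Schnirelman~\cite{sch}, Zelditch~\cite{z1}, and Colin de
Verdi\`ere~\cite{cdv}. On a surface with cusps one can ask the same question
about the \textsl{Eisenstein functions} $E_j(\lambda)$. For real $\lambda$ it
was answered on average by Zelditch~\cite{z2} for hyperbolic surfaces, and
without averaging by Luo--Sarnak~\cite{l-s} and Jakobson~\cite{jak} for the
modular surface.

Dyatlov~\cite{dy} showed that when $\Imag\lambda\to\nu>0$ the question has a
complete answer, with no assumption on the geodesic flow. His proof
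approximates $E_j(\lambda)$ by the Schr\"odinger evolution of a truncated
incoming wave and then applies Egorov's theorem. Petridis, Raulf, and
Risager~\cite{p-r-r} found the limit of $|E_j(\lambda)|^2\,d\Vol$ on the
modular surface using bounds on $L$-functions. Bonthonneau~\cite{bo} treated
cusp manifolds of any dimension and, in negative curvature, allowed
$\Imag\lambda$ to tend to zero slowly. His main tool is a long time Egorov
theorem in a calculus adapted to cusps. Propagators also underlie the work of
Dyatlov--Guillarmou~\cite{d-g} on plane waves at real energies.

The present paper gives a simpler proof of Dyatlov's theorem. It rests on one
observation: \textsl{transporting an observable along the geodesic flow
multiplies the norm of its action on $E_j(\lambda)$ by $e^{\nu t}$, while the
error made in replacing $E_j(\lambda)$ by its incoming part stays bounded}.

We now state the result. Let $(M,g)$ be a complete Riemannian surface which is
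the union of a compact set and disjoint cusps $\mathcal C_1,\dots,\mathcal
C_m$. Each cusp has coordinates $(r,\theta)\in(R,\infty)\times\mathbb S^1$,
$\mathbb S^1=\mathbb R/2\pi\mathbb Z$, in which
$$
g=dr^2+e^{-2r}d\theta^2,\qquad d\Vol=e^{-r}\,drd\theta,\qquad
\Delta=-\partial_r^2+\partial_r-e^{2r}\partial_\theta^2 .
$$
Here $\Delta\geq0$ is the Laplacian. For $\Real\lambda>0$ and
$\Imag\lambda>0$, the Eisenstein function $E_j(\lambda)\in C^\infty(M)$ is
determined by the conditions
\begin{equation}\label{e:eis}
(\Delta-1/4-\lambda^2)E_j(\lambda)=0,\qquad
E_j(\lambda)-1_{\mathcal C_j}e^{(1/2-i\lambda)r}\in L^2(M).
\end{equation}
We let $\lambda$ depend on a small parameter $h>0$, which may be restricted to
a sequence, in such a way that
\begin{equation}\label{e:lambda}
\Real\lambda=h^{-1},\qquad \Imag\lambda\to\nu\in(0,\infty)\quad
\text{as }h\to0.
\end{equation}

Put $p(x,\xi)=|\xi|_g^2$, $V=\frac12H_p$, and $\varphi_t=\exp(tV)$. The flow
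$\varphi_t$ is complete on $T^*M$, and on $S^*M=\{p=1\}$ it is the unit speed
geodesic flow. In the coordinates $(r,\theta,p_r,p_\theta)$ on $T^*\mathcal
C_j$, define the measure $\mu_{j\nu}$ as in~\cite{dy}: for continuous
compactly supported $a$,
\begin{equation}\label{e:mu}
\int_{T^*M}a\,d\mu_{j\nu}=\lim_{t\to+\infty}e^{-2\nu t}\int_{\mathcal C_j}
e^{2\nu r}(a\circ\varphi_t)(r,\theta,-1,0)\,drd\theta .
\end{equation}
To evaluate this limit, let $\gamma_j(s,\theta)$, $s\in\mathbb R$, be the
trajectory of $V$ equal to $(-s,\theta,-1,0)$ for $s<-R$. Then
$\varphi_t(r,\theta,-1,0)=\gamma_j(t-r,\theta)$, and the substitution $s=t-r$
gives
\begin{equation}\label{e:mu-2}
\int_{T^*M}a\,d\mu_{j\nu}=\int_{\mathbb R\times\mathbb S^1}
e^{-2\nu s}a(\gamma_j(s,\theta))\,dsd\theta .
\end{equation}
The integral converges because $a\circ\gamma_j$ is bounded and vanishes for
large negative $s$. Thus $\mu_{j\nu}$ is a Radon measure supported in $S^*M$.

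\begin{theo}[{Dyatlov~\cite[Theorem~1]{dy}}]\label{t:main}
Assume~\eqref{e:lambda}. Let $A\in\Psi^0(M)$ be a semiclassical
pseudodifferential operator with principal symbol $a$, and let $\chi\in
C_0^\infty(M;\mathbb R)$. Then for all $j,j'$, as $h\to0$,
\begin{equation}\label{e:main}
\langle A\chi E_j(\lambda),\chi E_{j'}(\lambda)\rangle_{L^2(M)}\to
\delta_{jj'}\int_{T^*M}\chi^2a\,d\mu_{j\nu}.
\end{equation}
\end{theo}

The idea of the proof is easiest to see in terms of measures. Write
$E_j(\lambda)$ as an explicit incoming wave, with semiclassical measure
$\mu_0$, plus a remainder of $L^2$ norm at most $C_0$. If $\mu$ is any
semiclassical measure of $E_j(\lambda)$, the triangle inequality gives
$$
\big|\,\|a\|_{L^2(\mu)}-\|a\|_{L^2(\mu_0)}\big|\leq C_0\sup|a|.
$$
Now replace $a$ by $a\circ\varphi_t$. The right-hand side does not change,
while $\|a\|_{L^2(\mu)}$ is multiplied by $e^{\nu t}$, since $\mu$ decays
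exponentially along the flow. Hence
$$
\big|\,\|a\|_{L^2(\mu)}-e^{-\nu t}\|a\circ\varphi_t\|_{L^2(\mu_0)}\big|
\leq C_0e^{-\nu t}\sup|a|,
$$
and letting $t\to+\infty$ identifies $\mu$ with $\mu_{j\nu}$. Below we run
this argument directly on the norms $\|\Op(a)u\|_{L^2}$, so that we do not
even need to know that semiclassical measures exist.

The splitting of $E_j(\lambda)$, the bound on the remainder, and the order of
limits ($h\to0$, then $t\to+\infty$) come from~\cite{dy}. The exponential
decay of $\mu$ is also noted there, but it is not used, and by itself it does
not determine $\mu$. We obtain it from the commutator computation that
underlies both Egorov's theorem and the invariance of defect measures;
see~\cite{g-l} and~\cite[Chapter~5]{zw}. Related damped transport equations
appear for the Helmholtz equation in Benamou et al.~\cite{bckp} and in
Royer~\cite{ro}, who takes limits in the same order.

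What we add is the observation that the decay and the triangle inequality
together determine the limit. This removes the main difficulty in~\cite{dy},
which is that $e^{ith\Delta}$ cannot be applied to $E_j(\lambda)\notin L^2$.
Every operator that we apply to $E_j(\lambda)$ is differential or compactly
supported. We therefore need neither the approximation by truncated
propagated waves~\cite[Proposition~3.3]{dy} nor the results on the propagator
and on wavefront sets that it relies on. Since we compare norms rather than
quadratic forms, there are also no cross terms to estimate. We do not address
the regime $\Imag\lambda\to0$ of~\cite{bo}.

Section~\ref{s:prelim} lists the facts from symbol calculus that we use, and
Section~\ref{s:proofs} proves Theorem~\ref{t:main}. In Section~\ref{s:ends},
which is not needed for that proof, we record what the argument gives on other
manifolds.

\section{Semiclassical preliminaries}\label{s:prelim}

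We write $\|\cdot\|$ for the norm on $L^2(M)$ and for the corresponding
operator norm. The inner product is linear in its first argument.

Let $S^k$ be the class of $a\in C^\infty(T^*M)$ such that
$|\partial_x^\alpha\partial_\xi^\beta a|\leq
C_{\alpha\beta}\langle\xi\rangle^{k-|\beta|}$ locally uniformly in $x$. Let
$\Psi^k=\Psi^k(M)$ be the corresponding class of semiclassical
pseudodifferential operators. As in~\cite{dy}, their full symbols have
expansions in powers of $h$, so the principal symbol $\sigma(A)\in S^k$ does
not depend on $h$. An operator is \textsl{compactly supported} if its Schwartz
kernel is supported in a compact set independent of $h$. We use two textbook
facts; see~\cite[Chapter~14]{zw} or~\cite[Section~E.1]{d-z}.
\begin{enumerate}
\item If $A\in\Psi^0$ is compactly supported, then $\|A\|=\mathcal O(1)$. If
moreover $\sigma(A)=0$, then $\|A\|=\mathcal O(h)$.
\item If $A\in\Psi^k$ and $B\in\Psi^l$ are properly supported, then
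$A^*\in\Psi^k$, $AB\in\Psi^{k+l}$, and $\frac ih[A,B]\in\Psi^{k+l-1}$. Their
principal symbols are $\overline{\sigma(A)}$, $\sigma(A)\sigma(B)$, and
$H_{\sigma(A)}\sigma(B)$.
\end{enumerate}
The bounds depend only on the supports and on finitely many seminorms of the
symbols.

To fix a quantization, take a locally finite cover of $M$ by relatively
compact charts $U_n$, such that every $U_n$ meeting $\{r\geq R+1\}$ lies in a
cusp and has the coordinates $x=(r,\theta)$. Take a partition of unity
$\chi_n\in C_0^\infty(U_n)$, and $\chi'_n\in C_0^\infty(U_n)$ equal to $1$
near $\supp\chi_n$. For $a\in S^k$ compactly supported in $x$, put
\begin{equation}\label{e:op}
\Op(a)v(x)=\sum_n\frac{\chi_n(x)}{(2\pi)^2}\int_{\mathbb R^2}
e^{ix\cdot\eta}a(x,h\eta)\,\widehat{\chi'_nv}(\eta)\,d\eta,
\end{equation}
where the $n$th term is computed in the coordinates of $U_n$. The sum is
finite, and $\Op(a)\in\Psi^k$ is compactly supported with principal
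symbol~$a$.

The operator $P=h^2\Delta\in\Psi^2$ has principal symbol $p$. By~(1) and~(2),
\begin{equation}\label{e:comm}
\Op(Va)=\frac i{2h}[P,\Op(a)]+\mathcal O(h)_{L^2\to L^2},\qquad
a\in C_0^\infty(T^*M).
\end{equation}
The remainder is compactly supported. Its support and its bound are uniform
when $a$ varies in a bounded subset of $C_0^\infty(T^*M)$.

We also need the following standard bound, which we prove by H\"ormander's
square root argument~\cite[Section~18.1]{ho3}.

\begin{prop}\label{l:norm}
If $a\in C_0^\infty(T^*M)$, then $\limsup_{h\to0}\|\Op(a)\|\leq\sup|a|$.
\end{prop}
\begin{proof}
Take $c>\sup|a|$ and put $b=c-\sqrt{c^2-|a|^2}\in C_0^\infty(T^*M)$,
$A=\Op(a)$, $B=\Op(b)$. The operator $A^*A+(c-B)^*(c-B)-c^2$ is compactly
supported and has principal symbol zero. Therefore $\|Av\|^2\leq(c^2+\mathcal
O(h))\|v\|^2$ for all $v\in L^2(M)$.
\end{proof}

\section{Proofs}\label{s:proofs}

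Fix $\alpha\in\mathbb C^m$ and a function $\beta\in C^\infty(\mathbb R;[0,1])$
equal to $0$ on $(-\infty,R+1]$ and to $1$ on $[R+2,\infty)$. Put
$$
u=\sum_j\alpha_jE_j(\lambda),\qquad
w=\sum_j\alpha_j1_{\mathcal C_j}\beta(r)e^{(1/2-i\lambda)r},\qquad
\mu=\sum_j|\alpha_j|^2\mu_{j\nu}.
$$
Let $z=h^2(1/4+\lambda^2)$. By~\eqref{e:eis} and~\eqref{e:lambda},
$$
(P-z)u=0,\qquad u-w\in L^2(M),\qquad z=1+\mathcal O(h),\qquad
\Imag z=2h\Imag\lambda .
$$
Since $M$ is complete, $\Delta$ is self-adjoint on the domain $\{v\in
L^2\mid\Delta v\in L^2\}$; see~\cite{st}. For $v$ in this domain, $\langle
Pv,v\rangle$ is real, so
\begin{equation}\label{e:energy}
-h^{-1}\Imag\langle(P-z)v,v\rangle=2\Imag\lambda\,\|v\|^2 .
\end{equation}
We use this identity twice. The first application bounds $u-w$.

\begin{prop}\label{l:bound}
There is a constant $C_0$ such that $\|u-w\|\leq C_0$ for small $h$. In
particular, $u$ is bounded in $L^2(K)$ for each compact $K\subset M$.
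\end{prop}
\begin{proof}
The function $v=u-w$ lies in $L^2(M)$, and
$$
(P-z)v=-(P-z)w=h^2\sum_j\alpha_j1_{\mathcal C_j}
\big(\beta''(r)-2i\lambda\beta'(r)\big)e^{(1/2-i\lambda)r}
=\mathcal O(h)_{L^2}.
$$
By~\eqref{e:energy}, $2\Imag\lambda\,\|v\|^2\leq C\|v\|$. This proves the
first statement because $\Imag\lambda\to\nu>0$. The second follows since $w$
is bounded on $K$ uniformly in $h$.
\end{proof}

Consequently, a compactly supported operator of norm $\mathcal O(h)$ maps $u$
to $\mathcal O(h)_{L^2}$. The second application of~\eqref{e:energy} gives the
scaling along the flow.

\begin{prop}\label{l:scaling}
For fixed $a\in C_0^\infty(T^*M)$ and $t\geq0$, we have as $h\to0$,
$$
\|\Op(a)u\|=e^{-\nu t}\|\Op(a\circ\varphi_t)u\|+o(1).
$$
\end{prop}
\begin{proof}
The symbols $a_s=a\circ\varphi_s$, $0\leq s\leq t$, form a bounded subset of
$C_0^\infty(T^*M)$ and satisfy $\partial_sa_s=Va_s$. The functions
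$v_s=\Op(a_s)u$ lie in $C_0^\infty(M)$, and are bounded in $L^2$ uniformly in
$s$ and $h$ by Proposition~\ref{l:bound}. By~\eqref{e:comm} and the equation
$Pu=zu$,
$$
\partial_sv_s=\Op(Va_s)u=\frac i{2h}(P-z)v_s+\mathcal O(h)_{L^2}.
$$
Therefore, by~\eqref{e:energy},
$$
\partial_s\|v_s\|^2=2\Real\langle\partial_sv_s,v_s\rangle
=2\Imag\lambda\,\|v_s\|^2+\mathcal O(h).
$$
Integrating, we get $\|v_0\|^2=e^{-2t\Imag\lambda}\|v_t\|^2+\mathcal O(h)$. It
remains to use $\Imag\lambda\to\nu$ and take square roots.
\end{proof}

For the incoming wave $w$, the same quantity can be computed explicitly.

\begin{prop}\label{l:incoming}
For $a\in C_0^\infty(T^*M)$,
$$
\lim_{t\to+\infty}\lim_{h\to0}e^{-\nu t}\|\Op(a\circ\varphi_t)w\|
=\|a\|_{L^2(\mu)}.
$$
\end{prop}
\begin{proof}
Fix $t$ and put $b=a\circ\varphi_t$, $\xi_0=(-1,0)$. In a chart $U_n$ meeting
$\supp w$ we have $x=(r,\theta)$ and $\chi'_nw=e^{ix\cdot\xi_0/h}f$, where $f$
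is bounded in $C_0^\infty(U_n)$ uniformly in~$h$. The $n$th term
of~\eqref{e:op} for $\Op(b)w$ is thus
$$
\frac{\chi_n(x)e^{ix\cdot\xi_0/h}}{(2\pi)^2}\int_{\mathbb R^2}
e^{ix\cdot\eta}b(x,\xi_0+h\eta)\hat f(\eta)\,d\eta
=\chi_n(x)\big(b(x,\xi_0)w(x)+\mathcal O(h)\big).
$$
Here we used $b(x,\xi_0+h\eta)=b(x,\xi_0)+\mathcal O(h|\eta|)$ and Fourier
inversion. The other charts contribute nothing, so
\begin{equation}\label{e:wkb}
\Op(b)w=b(r,\theta,-1,0)\,w+\mathcal O(h)_{L^2}.
\end{equation}
The cusps are disjoint, and
$|w|^2\,d\Vol=|\alpha_j|^2\beta(r)^2e^{2r\Imag\lambda}\,drd\theta$ on
$\mathcal C_j$. Substituting $r=t-s$ as in~\eqref{e:mu-2}, we obtain
$$
\lim_{h\to0}e^{-2\nu t}\|\Op(b)w\|^2=\sum_j|\alpha_j|^2
\int_{\mathbb R\times\mathbb S^1}\beta(t-s)^2e^{-2\nu s}
|a(\gamma_j(s,\theta))|^2\,dsd\theta .
$$
As $t\to+\infty$, this tends to $\int|a|^2\,d\mu$ by dominated convergence.
\end{proof}

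\begin{proof}[Proof of Theorem~\ref{t:main}]
Let first $a\in C_0^\infty(T^*M)$, and fix $t\geq0$. By
Proposition~\ref{l:scaling} and the triangle inequality,
$$
\big|\,\|\Op(a)u\|-e^{-\nu t}\|\Op(a\circ\varphi_t)w\|\,\big|
\leq e^{-\nu t}\|\Op(a\circ\varphi_t)(u-w)\|+o(1).
$$
Since $\sup|a\circ\varphi_t|=\sup|a|$, Propositions~\ref{l:norm}
and~\ref{l:bound} give
\begin{equation}\label{e:key}
\limsup_{h\to0}\big|\,\|\Op(a)u\|-e^{-\nu t}\|\Op(a\circ\varphi_t)w\|\,\big|
\leq C_0e^{-\nu t}\sup|a|.
\end{equation}
Letting $t\to+\infty$ and using Proposition~\ref{l:incoming}, we conclude that
\begin{equation}\label{e:limit}
\lim_{h\to0}\|\Op(a)u\|=\|a\|_{L^2(\mu)}.
\end{equation}

Next, let $B\in\Psi^0$ be any compactly supported operator, and put
$b=\sigma(B)$. Take $\psi\in C_0^\infty(\mathbb R)$ equal to $1$ near $1$ and
write
$$
b=b_0+q\cdot(p-1),\qquad b_0=\psi(p)b\in C_0^\infty(T^*M),\qquad
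q=\frac{1-\psi(p)}{p-1}\,b\in S^{-2}.
$$
The operator $B-\Op(b_0)-\Op(q)(P-1)\in\Psi^0$ is compactly supported and has
principal symbol zero. Since $(P-1)u=(z-1)u$ and $z-1=\mathcal O(h)$, it
follows that
\begin{equation}\label{e:reduce}
Bu=\Op(b_0)u+\mathcal O(h)_{L^2}.
\end{equation}
As $b_0=b$ on $S^*M\supset\supp\mu$, \eqref{e:limit} gives
$\|Bu\|^2\to\int|\sigma(B)|^2\,d\mu$.

Finally, we polarize. Polarization in $B$ shows that $\langle
B_1u,B_2u\rangle\to\int\sigma(B_1)\overline{\sigma(B_2)}\,d\mu$ for all
compactly supported $B_1,B_2\in\Psi^0$. Given $A$ and $\chi$ as in the
theorem, take $B_1=\chi'A\chi$ and $B_2=\chi$, where $\chi'\in C_0^\infty(M)$
is equal to $1$ on $\supp\chi$. We get
$$
\sum_{j,j'}\alpha_j\overline{\alpha_{j'}}\,
\langle A\chi E_j(\lambda),\chi E_{j'}(\lambda)\rangle
\to\sum_j|\alpha_j|^2\int_{T^*M}\chi^2\sigma(A)\,d\mu_{j\nu}.
$$
This holds for every $\alpha\in\mathbb C^m$, and polarization in $\alpha$
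gives~\eqref{e:main}.
\end{proof}

\section{Other infinite ends}\label{s:ends}

The cusps entered the proof only through the explicit form of $w$. The
argument therefore yields the following general statement, of the kind
anticipated in~\cite[Section~1]{dy}. Here $\Op$ is defined as
in~\eqref{e:op}, using any atlas.

\begin{theo}\label{t:general}
Let $M$ be a complete Riemannian manifold of any dimension, let $c\in\mathbb
R$, and assume~\eqref{e:lambda}. Let $u,w\in C^\infty(M)$ depend on $h$, be
bounded in $L^2$ on compact sets, and satisfy
$$
(\Delta-c-\lambda^2)u=0,\qquad\|u-w\|\leq C_0 .
$$
Assume that there is a Radon measure $\mu_0$ on $T^*M$ such that
$\|\Op(a)w\|\to\|a\|_{L^2(\mu_0)}$ for all $a\in C_0^\infty(T^*M)$. Then the
limit
\begin{equation}\label{e:general}
\int a\,d\mu=\lim_{t\to+\infty}e^{-2\nu t}\int a\circ\varphi_t\,d\mu_0,\qquad
a\in C_0^\infty(T^*M),
\end{equation}
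exists and defines a Radon measure $\mu$ supported in $S^*M$. Moreover,
$\langle A\chi u,\chi u\rangle\to\int\chi^2\sigma(A)\,d\mu$ for all
$A\in\Psi^0(M)$ and $\chi\in C_0^\infty(M;\mathbb R)$.
\end{theo}
\begin{proof}
With $z=h^2(c+\lambda^2)$, the proofs of Proposition~\ref{l:scaling},
\eqref{e:key}, and~\eqref{e:reduce} apply unchanged. By~\eqref{e:key}, the
upper and lower limits of $\|\Op(a)u\|$ as $h\to0$ both lie within $C_0e^{-\nu
t}\sup|a|$ of $e^{-\nu t}\|a\circ\varphi_t\|_{L^2(\mu_0)}$. Hence the first
quantity converges as $h\to0$, the second converges as $t\to+\infty$, and the
limits agree.

In particular, the limit~\eqref{e:general} exists for symbols of the form
$|a|^2$. By polarization it exists for products of two symbols, and so for
every symbol in $C_0^\infty(T^*M)$. It is a positive linear functional, hence
a Radon measure $\mu$, and~\eqref{e:limit} holds. If $a$ vanishes near $S^*M$,
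then~\eqref{e:reduce} with $B=\Op(a)$ and $\psi$ supported close to $1$ gives
$\|\Op(a)u\|\to0$. Thus $\supp\mu\subset S^*M$, and we finish as in the proof
of Theorem~\ref{t:main}.
\end{proof}

For example, take a metric on $\mathbb R^d$ which is Euclidean outside a
compact set, a unit vector $\omega$, and the solution of
$(\Delta-\lambda^2)u=0$ with $u-e^{-i\lambda\omega\cdot x}\in L^2$. Put
$w=\beta(x)e^{-i\lambda\omega\cdot x}$, where $\beta\in C^\infty(\mathbb
R^d;[0,1])$ is supported in the Euclidean region and equal to $1$ near
infinity. The proofs of Proposition~\ref{l:bound} and of~\eqref{e:wkb}, in
Cartesian coordinates, verify the hypotheses of Theorem~\ref{t:general} with
$\mu_0=\beta(x)^2e^{2\nu\omega\cdot x}\,dx\otimes\delta_{\xi=-\omega}$.

\begin{thebibliography}{BCKP}

\bibitem[BCKP]{bckp} J.-D.~Benamou, F.~Castella, T.~Katsaounis, and
B.~Perthame, {\em High frequency limit of the Helmholtz equations,\/}
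Rev. Mat. Iberoamericana \textbf{18}(2002), 187--209.

\bibitem[Bo]{bo} Y.~Bonthonneau,
{\em Long time quantum evolution of observables on cusp manifolds,\/}
Comm. Math. Phys. \textbf{343}(2016), 311--359; arXiv:1411.5083.

\bibitem[CdV]{cdv} Y.~Colin de Verdi\`ere,
{\em Ergodicit\'e et fonctions propres du Laplacien,\/}
Comm. Math. Phys. \textbf{102}(1985), 497--502.

\bibitem[Dy]{dy} S.~Dyatlov,
{\em Microlocal limits of Eisenstein functions away from the unitarity axis,\/}
J. Spectr. Theory \textbf{2}(2012), 181--202; arXiv:1109.3338.

\bibitem[DyGu]{d-g} S.~Dyatlov and C.~Guillarmou,
{\em Microlocal limits of plane waves and Eisenstein functions,\/}
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47}(2014), 371--448; arXiv:1204.1305.

\bibitem[DyZw]{d-z} S.~Dyatlov and M.~Zworski,
{\em Mathematical theory of scattering resonances,\/}
Graduate Studies in Mathematics \textbf{200}, AMS, 2019.

\bibitem[G\'eLe]{g-l} P.~G\'erard and \'E.~Leichtnam,
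{\em Ergodic properties of eigenfunctions for the Dirichlet problem,\/}
Duke Math. J. \textbf{71}(1993), 559--607.

\bibitem[H\"o]{ho3} L.~H\"ormander,
{\em The analysis of linear partial differential operators III,\/}
Springer, 1985.

\bibitem[Ja]{jak} D.~Jakobson,
{\em Quantum unique ergodicity for Eisenstein series on
$\mathrm{PSL}_2(\mathbb Z)\backslash\mathrm{PSL}_2(\mathbb R)$,\/}
Ann. Inst. Fourier \textbf{44}(1994), 1477--1504.

\bibitem[LuSa]{l-s} W.~Luo and P.~Sarnak,
{\em Quantum ergodicity of eigenfunctions on
$\mathrm{PSL}_2(\mathbb Z)\backslash\mathbb H^2$,\/}
Publ. Math. IH\'ES \textbf{81}(1995), 207--237.

\bibitem[PeRaRi]{p-r-r} Y.N.~Petridis, N.~Raulf, and M.S.~Risager,
{\em Quantum limits of Eisenstein series and scattering states,\/}
Canad. Math. Bull. \textbf{56}(2013), 814--826; arXiv:1111.6615.

\bibitem[Ro]{ro} J.~Royer,
{\em Semiclassical measure for the solution of the dissipative Helmholtz
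equation,\/}
J. Differential Equations \textbf{249}(2010), 2703--2756; arXiv:0911.4362.

\bibitem[Sch]{sch} A.I.~Schnirelman,
{\em Ergodic properties of eigenfunctions,\/}
Usp. Mat. Nauk \textbf{29}(1974), 181--182.

\bibitem[St]{st} R.S.~Strichartz,
{\em Analysis of the Laplacian on the complete Riemannian manifold,\/}
J. Funct. Anal. \textbf{52}(1983), 48--79.

\bibitem[Ze1]{z1} S.~Zelditch,
{\em Uniform distribution of eigenfunctions on compact hyperbolic surfaces,\/}
Duke Math. J. \textbf{55}(1987), 919--941.

\bibitem[Ze2]{z2} S.~Zelditch,
{\em Mean Lindel\"of hypothesis and equidistribution of cusp forms and
Eisenstein series,\/}
J. Funct. Anal. \textbf{97}(1991), 1--49.

\bibitem[Zw]{zw} M.~Zworski,
{\em Semiclassical analysis,\/}
Graduate Studies in Mathematics \textbf{138}, AMS, 2012.

\end{thebibliography}
\end{document}
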